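\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathcal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Stably hyperbolic closed orbits]{Stably hyperbolic closed orbits of Tonelli Lagrangian flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a Tonelli Lagrangian $L$ on a closed manifold and an energy $c>e_0(L)$. Suppose that all closed orbits of energy $c$ are hyperbolic, and that this persists when a $C^2$-small potential is added. Contreras, Miranda and Perona proved, under a generic condition, that the closure of these orbits is a hyperbolic set. We give a short self-contained proof that needs no generic condition. Franks' lemma and Ma\~n\'e's theory of periodic sequences of linear maps are replaced by a perturbation with one real parameter and a bound for the norm of a self-adjoint operator. The proof extends to every regular energy level.
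\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold with $\dim M=n+1\geq 2$, and let $L:TM\to\R$ be a {\it Tonelli Lagrangian}: a smooth function that is superlinear and has positive definite Hessian on every fiber. Its Euler--Lagrange flow $\phi^L_t$ preserves the {\it energy}
\[
E_L(x,v)=\frac{\partial L}{\partial v}(x,v)\cdot v-L(x,v),
\]
whose levels are compact. Orbits with energy greater than
\[
e_0(L)=\max_{x\in M}E_L(x,0)
\]
never have zero velocity.

A closed orbit is {\it hyperbolic} if its linearized Poincar\'e map, taken inside the energy level, has no eigenvalue of modulus one. A compact invariant subset $\Lambda$ of a regular energy level $\Sigma$ is a {\it hyperbolic set} if there are an invariant splitting $T_\Lambda\Sigma=E^s\oplus\R X\oplus E^u$, where $X$ generates the flow, and constants $A,\kappa>0$ with
\begin{equation}\label{hyp}
\big\|d\phi^L_t|_{E^s}\big\|\leq Ae^{-\kappa t},\qquad
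\big\|d\phi^L_{-t}|_{E^u}\big\|\leq Ae^{-\kappa t}\qquad (t\geq0).
\end{equation}

We use the notation of \cite{CMP}. The space of smooth {\it potentials} $u:M\to\R$, with the $C^2$-topology, is $\m F^2(M)$. The union of the closed orbits of $L-u$ with energy $c$ is $Per(L,u,c)$, and $\m H(L,c)$ is the set of potentials $u$ for which all these orbits are hyperbolic. We prove the following.

\begin{thm}\label{main}
Let $L$ be a Tonelli Lagrangian on $M$. If $u\in\inte_{C^2}\m H(L,c)$ and $c>e_0(L-u)$, then $\overline{Per(L,u,c)}$ is a hyperbolic set.
\end{thm}

G. Contreras, J. A. G. Miranda and L. G. Perona \cite[Theorem 2]{CMP} obtained this conclusion when $u$ also lies in an open and dense set $\m G(n,L,c)$, equal to $\m F^2(M)$ for $n=1$. Theorem~\ref{main} is their theorem with $\m G(n,L,c)=\m F^2(M)$ for all $n$. They deduce from the hyperbolicity that the level has positive topological entropy if it contains infinitely many closed orbits \cite[Corollary 3]{CMP}, so the generic condition can be dropped there as well.

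\smallskip

The proof in \cite{CMP} follows the method of R. Ma\~n\'e \cite{Mane}, which was adapted to geodesic flows by G. Contreras and G. Paternain \cite{CP} on surfaces and by G. Contreras \cite{Con} in every dimension. It has two main parts. The first is a version of the lemma of J. Franks \cite{Franks}: potentials realize a ball of uniform radius in the symplectic group around the linearized Poincar\'e map of a short orbit segment. This part uses special coordinates and the generic condition, whose density comes from \cite[Theorem 6.1]{Con}. The second is the theorem that bounded, stably hyperbolic families of periodic symplectic sequences are uniformly hyperbolic \cite[Theorem 8.1]{Con}. For conformal perturbations of a Riemannian metric, A. Lazrag, L. Rifford and R. Ruggiero \cite{LRR} carried out the same plan without a generic condition, by means of second order control theory.

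Our proof uses neither part. Given a closed orbit, we add $\lambda$ times a smoothed square of the distance to its projection on $M$. This shows that a certain symplectic map $P_\lambda$ has an invariant Lagrangian subspace for $|\lambda|<\lambda_0$, where $\lambda_0$ is independent of the orbit (Section~\ref{s:pert}). It follows that the self-adjoint operator which solves the forced Jacobi equation has norm at most $1/\lambda_0$, and this bound gives uniform contraction (Section~\ref{s:hyp}). No result of the papers cited here is used in the proof.

\smallskip

Several of the ideas are old. The relation between uniform hyperbolicity and spectral gaps of self-adjoint operators appears in the work of R. Johnson \cite{Joh}, of R. Johnson and M. Nerurkar \cite{JN}, and, for twist maps, of S. Aubry, R. MacKay and C. Baesens \cite{AMB}. Boundary conditions twisted by a complex number of modulus one go back to R. Bott \cite{Bott}, and our use of isotropic eigenvectors is a form of Krein's signature theory (see \cite[Chapter I]{Eke}). The step from square summability to exponential decay is that of R. Datko \cite{Dat}. For systems without conjugate points, R. Ruggiero \cite{Rug} and G. Contreras, R. Iturriaga and H. S\'anchez-Morgado \cite{CIS} already derived hyperbolicity from a stability assumption by perturbing the index form.

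\smallskip

The Franks' lemma of \cite{CMP} is stated for segments that cross transversely. Our potentials require nothing of the self-intersections of the projected orbit. In particular they apply to the round trip orbits studied by P. Bernard \cite{Ber}, which can occur below $e_0$. In Section~\ref{s:low} we obtain in this way:

\begin{thm}\label{regular}
Theorem~\ref{main} holds with the condition $c>e_0(L-u)$ replaced by the condition that $c$ is a regular value of $E_{L-u}$.
\end{thm}

\section{A perturbation lemma for Tonelli Lagrangians}\label{s:pert}

Replacing $L$ by $L-u$, we take $u=0$. We pass by the Legendre transformation to the Hamiltonian $H$ on $(T^*M,\omega)$, where $\omega=\sum dx_i\wedge dp_i$. Let $X=(H_p,-H_x)$ be its vector field, $\phi_t$ its flow, $\Sigma=H^{-1}(c)$, and $\pi:T^*M\to M$ the projection. Then $H_{pp}$ is positive definite, and $H_p\neq0$ on $\Sigma$ because $c>e_0(L)$. By hypothesis there is $\epsilon>0$ such that
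\begin{equation}\label{star}
\|w\|_{C^2}<\epsilon\ \Longrightarrow\ \text{all closed orbits of $H+w$ of energy $c$ are hyperbolic.}
\end{equation}
We fix an embedding $M\subset\R^N$ and write $\langle\cdot,\cdot\rangle$ for the scalar product of $\R^N$.

\subsection{The linearized flow}

For $\theta\in\Sigma$, the form $\omega$ makes
\[
V=V_\theta=T_\theta\Sigma/\R X(\theta)
\]
a symplectic space of dimension $2n$, and $d\phi_t$ induces symplectic maps $\Phi_t:V_\theta\to V_{\phi_t\theta}$. Put $\gamma(t)=\pi(\phi_t\theta)$, and let $\Pi_t$ be the orthogonal projection of $\R^N$ onto $\dot\gamma(t)^\perp$. The normal component of a Jacobi field is given by
\[
C(t):V_\theta\to\R^N,\qquad C(t)[\zeta]=\Pi_t\,d\pi\,d\phi_t\,\zeta .
\]
This is well defined since $d\pi X=\dot\gamma$.

\begin{lem}\label{norm}
The formula $\|y\|^2=\int_0^1|C(t)y|^2dt$ defines a Euclidean norm on $V_\theta$, which depends continuously on $\theta$.
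\end{lem}

\begin{proof}
Continuity is clear. Suppose that $\|[\zeta]\|=0$. Then for some smooth function $a$ on $[0,1]$ the vector $d\phi_t\zeta-a(t)X$ is vertical, say equal to $(0,\eta(t))$ in cotangent coordinates. The first component of the linearized Hamilton equations gives $H_{pp}\eta=\dot a\,H_p$, and tangency to $\Sigma$ gives $H_p\cdot\eta=0$. Hence $\eta\cdot H_{pp}\eta=0$. So $\eta=0$ and $[\zeta]=0$.
\end{proof}

By the definition of the norm and the compactness of $\Sigma$,
\begin{equation}\label{b}
\|\Phi_ky\|^2=\int_k^{k+1}|C(t)y|^2dt,\qquad |\omega(y,y')|\leq b\,\|y\|\,\|y'\|,
\end{equation}
where $b>0$ is independent of $\theta$.

\subsection{The potentials}

From now on $\theta$ is periodic, and $T>0$ is one of its periods, not necessarily the least. All limits in this section are taken as $\delta\to0$ with $\theta$ and $T$ fixed.

\begin{lem}\label{potential}
There are smooth functions $w_\delta:\R^N\to\R$, $0<\delta\leq1$, with the following properties.
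\begin{itemize}
\item[(a)] $|D^kw_\delta|\leq a_0\,\delta^{2-k}$ for $k=0,1,2$, where $a_0$ depends only on $N$.
\item[(b)] For almost every $t$ we have $Dw_\delta(\gamma(t))=o(\delta)$, and $D^2w_\delta(x_\delta)\to\Pi_t$ whenever $x_\delta=\gamma(t)+o(\delta)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix a smooth even probability density $\rho$ on $\R^N$, supported in the ball of radius $1/2$. Put $\rho_\delta=\delta^{-N}\rho(\cdot/\delta)$, $\Gamma=\gamma(\R)$ and
\[
w_\delta=\tfrac12\,\rho_\delta*\min\{\dist(\cdot,\Gamma),\delta\}^2 .
\]
Differentiating $\rho_\delta$ gives (a).

Among the pairs $(t,s)$ with $\gamma(t)=\gamma(s)$, those for which $\dot\gamma(t)$ and $\dot\gamma(s)$ are linearly independent are isolated, by Taylor's formula. So for all but countably many $t$, the set $\Gamma$ consists near $\gamma(t)$ of finitely many regular arcs through $\gamma(t)$, all tangent there to the line $\R\dot\gamma(t)$. For such $t$,
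\[
\delta^{-1}\dist(\gamma(t)+\delta\xi,\Gamma)\longrightarrow|\Pi_t\xi|
\]
locally uniformly in $\xi\in\R^N$. Therefore $\xi\mapsto\delta^{-2}w_\delta(\gamma(t)+\delta\xi)$ converges, locally uniformly with all derivatives, to $\frac12\rho*\min\{|\Pi_t\,\cdot\,|,1\}^2$. Since $\rho$ is even, this limit equals $\frac12|\Pi_t\xi|^2$ plus a constant for $|\xi|<1/2$. This proves (b).
\end{proof}

By (a), there is $\lambda_0>0$, {\it independent of the closed orbit}, such that
\begin{equation}\label{lambda0}
\big\|\lambda w_\delta|_M\big\|_{C^2}<\epsilon\qquad\text{for all }|\lambda|<\lambda_0,\ \ 0<\delta\leq1 .
\end{equation}

\subsection{The perturbation lemma}

Define $C^\sharp(t):\R^N\to V$ by
\[
\omega(C^\sharp(t)\xi,y)=\langle\xi,C(t)y\rangle\qquad\text{for all }y\in V.
\]
For $\lambda\in\R$ consider the linear equation on $V$
\begin{equation}\label{jacobi}
\dot y=\lambda\,C^\sharp(t)C(t)\,y ,
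\end{equation}
and let $P_\lambda:V\to V$ be the map $y(0)\mapsto\Phi_Ty(T)$. It is symplectic, because $\omega(y,y')$ is constant for any two solutions. The map $P=P_0=\Phi_T$ is hyperbolic by \eqref{star}.

\begin{prop}\label{lagr}
If $|\lambda|<\lambda_0$, then $P_\lambda$ has an invariant Lagrangian subspace.
\end{prop}

\begin{proof}
The set of $\lambda$ for which such a subspace exists is closed, since the Lagrangian Grassmannian is compact. The function $\det(P_\lambda-I)$ is analytic in $\lambda$ and is nonzero at $0$, so its zeros are isolated. We may therefore assume that $P_\lambda-I$ is invertible. We shall exhibit $P_\lambda$ as a limit of linearized return maps of closed orbits of $H_\delta=H+\lambda w_\delta\circ\pi$.

\smallskip
{\it Step 1: the flow.} Let $X_\delta=X-\lambda(0,dw_\delta)$ and $\phi^\delta_t$ be the vector field and the flow of $H_\delta$. We work in finitely many cotangent charts along $\phi_t\theta$, $0\leq t\leq T+1$. By Lemma~\ref{potential}(a), near $\Sigma$ the fields $X_\delta$ converge uniformly to $X$ and have uniformly bounded first derivatives. The curve $\phi_t\theta$ solves the equation of $X_\delta$ up to an error of size $|\lambda\,dw_\delta(\gamma(t))|$. The integral of this error is $o(\delta)$, by Lemma~\ref{potential} and dominated convergence. So if $\theta_\delta=\theta+o(\delta)$, Gronwall's inequality gives
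\[
\phi^\delta_t\theta_\delta=\phi_t\theta+o(\delta)\qquad\text{uniformly on }[0,T+1].
\]
Lemma~\ref{potential} now shows that, for almost every $t$,
\[
DX_\delta(\phi_t^\delta\theta_\delta)\longrightarrow DX(\phi_t\theta)+\lambda B(t),
\]
where $B(t)$ is defined by $\omega(B(t)\zeta,\zeta')=\langle\Pi_td\pi\zeta,\Pi_td\pi\zeta'\rangle$. This convergence is bounded, so it holds in $L^1$. By Gronwall's inequality again, $d_{\theta_\delta}\phi^\delta_t$ converges uniformly to the fundamental solution $\Psi_t$ of $\dot\zeta=(DX+\lambda B)\zeta$.

The map $B(t)$ annihilates $X$, and its values lie in the $\omega$-orthogonal of $X$, which is $T\Sigma$. Hence $\Psi_T$ fixes $X(\theta)$ and preserves $T_\theta\Sigma$. If $\zeta(t)$ is a solution tangent to $\Sigma$, then $y(t)=[d\phi_{-t}\zeta(t)]$ solves \eqref{jacobi}. Thus $\Psi_T$ induces $P_\lambda$ on $V$.

\smallskip
{\it Step 2: the return map.} Take a small hypersurface $S\subset T^*M$ through $\theta$, transverse to $X$. Choose coordinates $(e,y)\in\R\times\R^{2n}$ on $S$, centered at $\theta$, with $e=H-c$, and identify $\R^{2n}=T_\theta(S\cap\Sigma)$ with $V$. By Lemma~\ref{potential}(a) and the implicit function theorem, $S\cap H_\delta^{-1}(c)$ is near $\theta$ a graph $e=e_\delta(y)$, with $e_\delta=O(\delta^2)$ and $De_\delta=O(\delta)$.

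Let $R_\delta$ be the return map of $\phi^\delta_t$ to this graph with return time close to $T$, written in the coordinate $y$. For small $\delta$ it is defined on a fixed neighborhood of $0$. Its derivative is $d\phi^\delta_t$ at the return time, followed by the projection onto $TS$ along $X_\delta$. If $y_\delta=o(\delta)$, then Step 1 applies to $\theta_\delta=(e_\delta(y_\delta),y_\delta)$. The return time is then $T+o(\delta)$, and
\begin{equation}\label{return}
R_\delta(y_\delta)=o(\delta),\qquad DR_\delta(y_\delta)\longrightarrow P_\lambda .
\end{equation}

\smallskip
{\it Step 3: the closed orbit.} Since $R_\delta(0)=o(\delta)$, we can choose radii $r_\delta>0$ with $r_\delta=o(\delta)$ and $R_\delta(0)=o(r_\delta)$. Consider the map
\[
y\longmapsto y+(I-P_\lambda)^{-1}\big(R_\delta(y)-y\big)
\]
on the ball $|y|\leq r_\delta$. Its value at $0$ is $o(r_\delta)$. Its derivative $(I-P_\lambda)^{-1}(DR_\delta-P_\lambda)$ tends to $0$ uniformly, because \eqref{return} holds for every choice of $y_\delta$ in the ball. For small $\delta$ it is thus a contraction of the ball into itself, and $R_\delta$ has a fixed point $y_\delta=o(\delta)$.

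This point lies on a closed orbit of $H_\delta$ of energy $c$. By \eqref{star} and \eqref{lambda0}, the map $DR_\delta(y_\delta)$ is hyperbolic. It preserves the restriction of $\omega$ to the graph, so its stable subspace is isotropic and of dimension $n$. By \eqref{return} and $De_\delta\to0$, any limit of these subspaces is a Lagrangian subspace of $V$ invariant under $P_\lambda$.
\end{proof}

\section{Lagrangian flows with stably hyperbolic closed orbits}\label{s:hyp}

\subsection{A self-adjoint operator}

We keep $\theta$ and $T$ fixed. Complexify $V$ and $\R^N$, and extend $\omega$ and $\langle\cdot,\cdot\rangle$ so that they are conjugate linear in the second variable. Let $(\cdot,\cdot)$ be the scalar product of $L^2=L^2([0,T],\CC^N)$. For $|z|=1$ and $f\in L^2$, the problem
\begin{equation}\label{bvp}
\dot y=C^\sharp f,\qquad Py(T)=z\,y(0)
\end{equation}
has exactly one solution, because $P$ is hyperbolic:
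\begin{equation}\label{green}
y_z^f(t)=(z-P)^{-1}P\int_0^TC^\sharp f\,ds+\int_0^tC^\sharp f\,ds .
\end{equation}
Define $K_z:L^2\to L^2$ by $(K_zf)(t)=C(t)y_z^f(t)$. It is an integral operator with bounded kernel, hence compact, and it is norm continuous in $z$. Integrating
\[
\frac{d}{dt}\,\omega(y_z^f,y_{z'}^g)=\langle f,Cy_{z'}^g\rangle-\langle Cy_z^f,g\rangle
\]
and using that $P$ preserves $\omega$, we get
\begin{equation}\label{lagrange}
(f,K_{z'}g)-(K_zf,g)=(z\overline{z'}-1)\ \omega\big(y_z^f(0),y_{z'}^g(0)\big).
\end{equation}
Taking $z'=z$ shows that $K_z$ is self-adjoint.

Compare \eqref{bvp} with \eqref{jacobi}, for real $\lambda\neq0$. If $\lambda K_zf=f$, then $y_z^f$ solves \eqref{jacobi}. Conversely, if $y$ solves \eqref{jacobi} and $P_\lambda y(0)=zy(0)$, then $f=\lambda Cy$ satisfies $y_z^f=y$ and $\lambda K_zf=f$. Hence
\begin{equation}\label{eigen}
f\mapsto y_z^f(0)\ \text{ is an isomorphism from }\ker(\lambda K_z-I)\text{ onto }\ker(P_\lambda-z).
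\end{equation}

\begin{prop}\label{gap}
$\|K_z\|\leq1/\lambda_0$ whenever $|z|=1$.
\end{prop}

\begin{proof}
Put $\mu(z)=\|K_z\|$, and suppose that the open subset $O=\{\mu>1/\lambda_0\}$ of the circle is not empty. Let $z\in O$. One of the numbers $\pm\mu(z)$ is an eigenvalue of $K_z$; call it $1/\lambda$. Then $|\lambda|<\lambda_0$, and $z$ is an eigenvalue of $P_\lambda$ by \eqref{eigen}.

Let $E$ be the invariant Lagrangian subspace given by Proposition~\ref{lagr}. Since $\omega$ identifies $V/E$ with the dual of $E$, the eigenvalues of $P_\lambda$ are those of $P_\lambda|_E$ and their inverses. As $P_\lambda|_E$ is real and $z^{-1}=\bar z$, there is an eigenvector for $z$ in $E\otimes\CC$, where $\omega$ vanishes. So \eqref{eigen} provides a unit vector $f\in L^2$ with
\[
K_zf=f/\lambda,\qquad\omega\big(y_z^f(0),y_z^f(0)\big)=0 .
\]
By \eqref{lagrange}, for all $z'$ on the circle,
\[
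\big|(f,K_{z'}f)-1/\lambda\big|
=|z-z'|\,\big|\omega\big(y_z^f(0),\,y_{z'}^f(0)-y_z^f(0)\big)\big|\leq a_1|z-z'|^2 .
\]
Here $a_1$ depends on $\theta$ and $T$ but, by \eqref{green}, not on $z$, $z'$ or $f$. Thus $\mu(z')\geq\mu(z)-a_1|z-z'|^2$. Exchanging $z$ and $z'$ gives $|\mu(z)-\mu(z')|\leq a_1|z-z'|^2$ on $O$, so $\mu$ equals a constant $\mu_0$ on some open arc. Every point of this arc is an eigenvalue of $P_{1/\mu_0}$ or of $P_{-1/\mu_0}$. This is impossible, since $V$ has finite dimension.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We first bound the stable vectors of the closed orbits. Let $\theta$ be periodic, and let $v\in V_\theta$ be a real vector with $\Phi_tv\to0$ as $t\to+\infty$. By Lemma~\ref{norm} and \eqref{b}, there is $v^*\in V_\theta$ with $\|v^*\|\leq b\|v\|$ and
\[
\int_0^1\langle C(t)v^*,C(t)y\rangle\,dt=\omega(v,y)\qquad\text{for all }y\in V_\theta .
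\]
Take a period $T>1$, and let $f=Cv^*$ on $[0,1]$ and $f=0$ on $(1,T]$. Then $\|f\|_{L^2}=\|v^*\|$ and $\int_0^1C^\sharp f\,dt=v$. By \eqref{green} with $z=1$, the solution $y_1^f$ is constant on $[1,T]$, with value
\[
v_T=(I-\Phi_T)^{-1}v=v+\Phi_Tv+\Phi_{2T}v+\cdots .
\]
With $\beta=b^2/\lambda_0^2$, Proposition~\ref{gap} gives
\[
\int_1^T|C(t)v_T|^2dt\leq\|K_1f\|_{L^2}^2\leq\beta\|v\|^2 .
\]
Let $T\to\infty$ through the periods of $\theta$. Then $v_T\to v$, so by Fatou's lemma and \eqref{b},
\begin{equation}\label{sum}
\sum_{k\geq1}\|\Phi_kv\|^2\leq\beta\|v\|^2 .
\end{equation}
The constant $\beta$ is the same for all closed orbits.

Put $s_k=\sum_{j\geq k}\|\Phi_jv\|^2$. Then $s_0\leq(1+\beta)\|v\|^2$, and \eqref{sum} applied to $\Phi_kv$ reads $s_{k+1}\leq\beta(s_k-s_{k+1})$. Therefore
\begin{equation}\label{decay}
\|\Phi_kv\|^2\leq s_k\leq(1+\beta)\Big(\frac{\beta}{1+\beta}\Big)^k\|v\|^2\qquad(k\geq0).
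\end{equation}

It remains to return from $V$ to $T\Sigma$ and to pass to the closure. Both steps are standard. Fix a Riemannian metric on $\Sigma$. For periodic $\theta$, let $E^s_\theta,E^u_\theta\subset T_\theta\Sigma$ be the stable and unstable subspaces of $d_\theta\phi_T$, which have dimension $n$. For $\zeta\in E^s_\theta$ write $d\phi_k\zeta=\nu_k+\tau_kX$ with $\nu_k\perp X$. By compactness, $|\nu_k|$ is uniformly comparable to $\|\Phi_k[\zeta]\|$. From
\[
d\phi_1\nu_k=\nu_{k+1}+(\tau_{k+1}-\tau_k)X\qquad\text{and}\qquad\tau_k\to0
\]
we get $|\tau_k|\leq a_2\sum_{j\geq k}|\nu_j|$, with $a_2$ independent of $\theta$. Together with \eqref{decay}, this proves the first inequality of \eqref{hyp} at all periodic points, with common constants $A,\kappa$. The second follows by applying the same result to $L(x,-v)$, which satisfies the same hypotheses and has the orbits of $L$ with time reversed.

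Now let $\theta$ be a limit of periodic points $\theta_j$. Along a subsequence, $E^s_{\theta_j}$ and $E^u_{\theta_j}$ converge to $n$-dimensional subspaces $F^s,F^u\subset T_\theta\Sigma$. These satisfy \eqref{hyp}. Also $|d\phi_t\zeta|\geq A^{-1}e^{\kappa t}|\zeta|$ for $\zeta\in F^u$ and $t\geq0$, since this holds on every $E^u_{\theta_j}$. So under $d\phi_t$, as $t\to+\infty$, the vectors of $F^s$ tend to zero, the vector $X$ stays bounded away from zero and infinity, and the nonzero vectors of $F^u$ tend to infinity. The sum of the three subspaces is therefore direct, and by dimension
\[
T_\theta\Sigma=F^s\oplus\R X(\theta)\oplus F^u .
\]
It also follows that $F^s$ is exactly the set of vectors whose forward images tend to zero. The same holds for $F^u$ and backward images. Hence the splitting does not depend on the choices made, and it is invariant. \qed

\section{Tonelli Lagrangians on regular energy levels}\label{s:low}

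\begin{proof}[Proof of Theorem~\ref{regular}]
The field $X$ still has no zeros on $\Sigma$, but $\dot\gamma=H_p$ may vanish. At such a time $\ddot\gamma=-H_{pp}H_x\neq0$, so these times are isolated. There we have $\Pi_t=I$. The maps $C(t)$ and $B(t)$ are measurable and locally bounded, and we solve the linear equations in the class of absolutely continuous curves. The condition $\dot\gamma\neq0$ was otherwise used only in Lemmas~\ref{norm} and~\ref{potential}.

In Lemma~\ref{norm}, positivity follows by the same argument on a subinterval of $[0,1]$ where $\dot\gamma\neq0$. Continuity follows by dominated convergence, since the integrand is continuous at $(\theta,y)$ for each $t$ with $\dot\gamma(t)\neq0$.

In Lemma~\ref{potential}, each point of $\Gamma$ is visited finitely often in one period, because $\dot\gamma$ and $\ddot\gamma$ never vanish together. We discard in addition the countably many times at which $\gamma$ visits the finite set $\gamma(\{\dot\gamma=0\})$, and the proof applies to the remaining times. The rest of Sections~\ref{s:pert} and~\ref{s:hyp} is unchanged.
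\end{proof}

\end{document}
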